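\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}\def\Q{\mathbb Q}
\def\hP{\widehat{\mathbb P}}\def\hE{\widehat{\mathbb E}}\def\tE{\widetilde{\mathbb E}}
\def\w{\omega}\def\eps{\varepsilon}\def\one{\mathbf 1}\def\ii{\mathrm i}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cM{\mathcal M}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cR{\mathcal R}

\begin{document}

\title[Gaussian fluctuations along geodesics]{Gaussian fluctuations along geodesics in exponential last passage percolation}
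\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{central limit theorem, corner growth model, empirical measure, geodesic, last-passage percolation, local stationarity, queues}
\subjclass[2010]{60K35, 60K37, 60F05}

\begin{abstract}
We sum a bounded local function of the weights and of the path along a geodesic of exponential last passage percolation. Such sums are known to obey a law of large numbers. We prove a second order form of local stationarity: once a term linear in the displacement is removed, conditioning on the weights and the geodesic more than $k$ rows away moves the mean contribution of a row by at most $k^{-2/3+\eps}$. From this we deduce that\\
1) along a point to point geodesic across $n$ rows the sum satisfies a central limit theorem on the scale $\sqrt n$, and the limit is independent of the Tracy--Widom limit of the passage time;\\
2) the limiting variance is positive for the number of corners and for every bounded non-constant function of a single weight;\\
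3) along a semi-infinite geodesic the same Gaussian limit appears after a multiple of the transversal displacement is subtracted.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}
Last passage percolation (LPP) with exponential weights is one of the best understood members of the KPZ universality class. The weight of a geodesic of length $n$ has Tracy--Widom fluctuations of order $n^{1/3}$ \cite{Joh}, and its distance from a straight line is of order $n^{2/3}$ \cite{BCS}. Much less is known about the microscopic make-up of the geodesic, for instance how many corners it has, or how many of its weights exceed a given level.

Hoffman asked in 2015, for first passage percolation, whether the empirical distribution of the weights along a geodesic converges. Bates \cite{Bat} proved this for dense families of weight distributions, and Damron, Hanson, Janjigian, Lam and Shen \cite{DHJLS} obtained tail estimates. For exponential LPP, Martin, Sly and Zhang \cite{MSZ} proved that the whole empirical environment along the geodesic converges almost surely, and they identified the limit. For example, in the diagonal direction a fraction $3/8$ of the vertices are corners. Among further questions they sketch why the environments at two macroscopically separated points of the geodesic are asymptotically independent. This corresponds to a variance of order $o(n^2)$.

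The problem we solve is to find the order and the law of the fluctuations in this law of large numbers. It is not evident that either KPZ exponent should be the answer. At positive temperature, Fisher and Huse \cite{FH} predicted that the energy and the entropy of a directed polymer each fluctuate by $\sqrt n$, while the free energy fluctuates by $n^{1/3}$. Central limit theorems for additive statistics of geodesics are available on one-dimensional graphs, where the geodesic splits into independent pieces; see Dey and Kim \cite{DK}. We know of no such theorem for a planar model in the KPZ class. Theorem \ref{thm:pp} gives one for every bounded local statistic in exponential LPP, and Theorem \ref{thm:pos} shows that $\sqrt n$ is the true order in the two examples above.

Our starting point is the \emph{local stationarity} of Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS}. They trap the increments of the passage time over distance $k$ between two stationary sequences whose parameters differ by order $k^{-1/3}$. In the queueing coupling of Fan and Sepp\"al\"ainen \cite{FS} the two sequences coincide on long intervals, and there the increments are exactly stationary. On a bounded window this has an error of about $k^{-1/3}$. A central limit theorem needs better than $k^{-1/2}$. No general improvement is possible, because the surroundings at distance $k$ do tilt the geodesic by $k^{-1/3}$. We show in Theorem \ref{thm:mix} that the tilt is the only effect of this size, and that what remains is at most $k^{-2/3+\eps}$.

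The proof balances two estimates. A stationary geodesic crosses a row at the maximum of the sum of two independent random walks. We resample these walks in a window of width $w$ around the maximum, keeping three sums fixed. The resampled picture is within roughly $1/w$ of the equilibrium picture of a slightly different direction. On the other hand, the resampling is felt $k$ rows away only if a dual geodesic of height $k$ ends near the window. The two trapping sequences turn this into the event that three independent walks stay ordered, and its probability is at most roughly $(w/k^{2/3})^2$. By the Cauchy--Schwarz inequality, each dyadic $w$ contributes $w^{-1}\cdot w/k^{2/3}$. This gives a central limit theorem for a stationary geodesic. The exact coincidence of the trapping sequences then carries it over to point to point and semi-infinite geodesics.

Several other ideas are borrowed. The use of the two sequences on opposite sides of a point, to bound the probability of a maximum there, is from \cite{BBS2}. Duality of geodesics is developed in \cite{Pim,Sep}. The description of the neighbourhood of a geodesic by two walks seen from the maximum of their sum appears for the directed landscape in \cite{DSV}, and in the sketch in \cite{MSZ}. Conditioning on dyadically growing windows follows the second order Boltzmann--Gibbs principle of Gon\c calves and Jara \cite{GJ}. The passage from a mixing estimate to a Gaussian limit is the method of Tikhomirov \cite{Tik} and Bolthausen \cite{Bol}.

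\medskip\noindent{\bf Some general notation and terminology.}
We write $e_1=(1,0)$ and $e_2=(0,1)$. Row $j$ is $\Z\times\{j\}$. Intervals of rows and columns consist of integers. For an up-right path $\pi$, the last column that it visits in row $j$ is $\pi(j)$. $\mathrm{Exp}(\beta)$ is the exponential law of rate $\beta$. \emph{Rotation} always means rotation by $180^\circ$. Constants $C,c>0$ may change from line to line. They may depend on the direction, on the statistic, and on exponents such as $\eps,\eta,p$. An event is \emph{negligible in $k$} if its probability is $O(k^{-A})$ for every $A$.

\section{Main results}
Let $\{\w_v\}_{v\in\Z^2}$ be i.i.d.\ $\mathrm{Exp}(1)$. For $u\le v$ let $G_{u,v}$ be the largest total weight of an up-right path from $u$ to $v$, endpoints included. The a.s.\ unique maximizing path is the geodesic. Fix $\lambda>0$ and integers $q_j=\lambda j+O(1)$ with $q_0=0$. Let $\pi^n$ be the geodesic from $(0,1)$ to $(q_n,n)$ and let $G_n$ be its weight. With $\gamma=(1+\sqrt\lambda)^2$, the variable $n^{-1/3}(G_n-\gamma n)$ converges in law to a multiple $\chi$ of a GUE Tracy--Widom variable \cite{Joh}.

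A \emph{local statistic} is given by an integer $r\ge1$ and a bounded Borel function $\varphi$. For a path $\pi$ put
\[
\varphi_v(\pi)=\varphi\Big(\big(\w_{v+u},\one\{v+u\in\pi\}\big)_{|u|_\infty\le r}\Big),\qquad
S_n(\pi)=\sum_{v\in\pi\text{ in rows }1,\dots,n}\varphi_v(\pi).
\]
Our main result is the following.

\begin{theorem}\label{thm:pp}
For every local statistic there are a smooth function $\mu:(0,\infty)\to\R$ and a function $\sigma:(0,\infty)\to[0,\infty)$ such that for every $\lambda>0$
\[
\Big(\frac{S_n(\pi^n)-n\mu(\lambda)}{\sqrt n},\ \frac{G_n-\gamma n}{n^{1/3}}\Big)\Longrightarrow\big(\sigma(\lambda)\mathcal N,\ \chi\big),
\]
where $\mathcal N$ is a standard Gaussian variable independent of $\chi$.
\end{theorem}

The variance is the limit of the covariance sums \eqref{sigK}; we have no closed formula for it. It can vanish, as it does for constant $\varphi$. The next result excludes this in the two basic examples. A vertex of a path is a \emph{corner} if the steps into it and out of it differ.

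\begin{theorem}\label{thm:pos}
We have $\sigma(\lambda)>0$ for all $\lambda>0$ in each of the following cases:
\begin{enumerate}[{\rm(i)}]
\item $\varphi_v(\pi)$ is the indicator that $v$ is a corner of $\pi$;
\item $\varphi_v(\pi)=f(\w_v)$, where $f$ is bounded, Borel, and not a.e.\ constant on $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Along the geodesic from $(1,1)$ to $(n,n)$, let $K_n$ be the number of corners and $L_n(h)$ the number of weights larger than $h>0$. Then each of
\[
\frac{K_n-\frac34n}{\sqrt n}\qquad\text{and}\qquad\frac{L_n(h)-2n(1+\frac h2)(1+\frac h4)e^{-h}}{\sqrt n}
\]
converges in law to a centered Gaussian variable of positive variance.
\end{corollary}
\begin{proof}
Apply the two theorems with $q_n=n-1$. The limits of $K_n/n$ and $L_n(h)/n$ are computed in \cite[Section 1.1]{MSZ}, and they identify $\mu(1)$.
\end{proof}

Next let $\pi^\infty$ be the a.s.\ unique semi-infinite geodesic from $(0,1)$ with $\pi^\infty(n)/n\to\lambda$.

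\begin{theorem}\label{thm:inf}
With $\mu$ and $\sigma$ as in Theorem \ref{thm:pp},
\[
\frac{S_n(\pi^\infty)-n\mu(\lambda)-\mu'(\lambda)\big(\pi^\infty(n)-\lambda n\big)}{\sqrt n}\Longrightarrow\sigma(\lambda)\mathcal N .
\]
\end{theorem}

Thus when $\mu'(\lambda)\ne0$ the leading fluctuation of $S_n(\pi^\infty)$ is that of the free endpoint, of order $n^{2/3}$, and the Gaussian term is the next correction.

\section{Preliminaries}
For $\beta\in(0,1)$ put $\lambda(\beta)=\beta^2/(1-\beta)^2$. Let $\alpha$ solve $\lambda(\alpha)=\lambda$. All estimates that involve $\beta$ are uniform on compact subsets of $(0,1)$.

\medskip\noindent{\bf Busemann functions.}
We use the following facts from \cite{Sep}; see also \cite[Section 4]{BBS}. With $o_k=(\lfloor\lambda(\beta)k\rfloor,k)$, the a.s.\ limits
\[
F^\beta(v)-F^\beta(u)=\lim_{k\to\infty}(G_{-o_k,v}-G_{-o_k,u}),\qquad
B^\beta(v)-B^\beta(u)=\lim_{k\to\infty}(G_{v,o_k}-G_{u,o_k})
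\]
define two functions on $\Z^2$ up to additive constants. Rotation of the weights exchanges them. We drop the superscript when $\beta=\alpha$, and state the properties for this case. We have
\begin{equation}\label{rec}
F(v)=\w_v+F(v-e_1)\vee F(v-e_2),\qquad B(v)=\w_v+B(v+e_1)\vee B(v+e_2),
\end{equation}
a.s.\ without ties. Stepping repeatedly to the maximizing neighbour in \eqref{rec} produces the \emph{$F$-geodesic} and the \emph{$B$-geodesic} from $v$. These are the semi-infinite geodesics in directions $-(\lambda,1)$ and $(\lambda,1)$. The \emph{dual weights} are
\begin{equation}\label{dual}
\w^F_v=F(v+e_1)\wedge F(v+e_2)-F(v),\qquad\w^B_v=B(v-e_1)\wedge B(v-e_2)-B(v).
\end{equation}
The Burke property says that the increments of $F$ along row $j$ are i.i.d.\ $\mathrm{Exp}(\alpha)$, that the $\w^F_v$ in the rows below $j$ are i.i.d.\ $\mathrm{Exp}(1)$, and that these two families are independent. The increments of $F$ along a column are i.i.d.\ $\mathrm{Exp}(1-\alpha)$.

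\medskip\noindent{\bf Tail estimates.}
Let $1\le s\le k^{1/3}$. The $F^\beta$-geodesic $\pi$ from the origin satisfies \cite{EJS,EJS2}
\begin{equation}\label{exit}
\P\big(|\pi(-k)+\lambda(\beta)k|>sk^{2/3}\big)\le Ce^{-cs^3}.
\end{equation}
If $q=\lambda k+O(1)$, and $T$ denotes either $F(q,k)-F(0,0)$ or $G_{(0,1),(q,k)}$, then
\begin{equation}\label{tail}
\P\big(|T-\gamma k|>sk^{1/3}\big)\le Ce^{-cs^{3/2}}.
\end{equation}
The upper tails are in \cite{EJS}. The lower tail of $G$ is in \cite{LR}, and it implies that of $F$ by \eqref{rec}.

\medskip\noindent{\bf Local stationarity.}
The next lemma is the mechanism of \cite{BBS} in the form we need. Its proof is recalled in Appendix \ref{app:q}.

\begin{lemma}\label{lem:ls}
There is $C_0$ with the following property. Let $k$ be large, $1\le s\le k^{1/4}$ and $\delta=C_0sk^{-1/3}$. From the weights in rows $1,\dots,k$ and independent auxiliary variables one can construct an i.i.d.\ $\mathrm{Exp}(\alpha+\delta)$ sequence $(I^+_x)_{x\in\Z}$ and an i.i.d.\ $\mathrm{Exp}(\alpha-\delta)$ sequence $(I^-_x)_{x\in\Z}$ such that:
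\begin{enumerate}[{\rm(i)}]
\item outside an event of probability $Ce^{-cs^3}$, whenever $|u|\le sk^{2/3}$ and $|x-\lambda k|\le sk^{2/3}$,
\[
I^+_x\le G_{(u,1),(x,k)}-G_{(u,1),(x-1,k)}\le I^-_x;
\]
\item for each $m$, $(I^-_x)_{x\le m}$ is independent of $(I^+_x)_{x>m}$;
\item on a given interval of $\ell$ sites, $I^+=I^-$ outside an event of probability $C\delta\sqrt\ell$.
\end{enumerate}
\end{lemma}

\noindent{\bf Coalescence.}
By uniqueness, two geodesics with two common vertices agree between these vertices. The next two lemmas are used to produce common vertices.

\begin{lemma}\label{lem:meet}
Let $t$ be large and $1\le\ell\le t^{2/3}$. Outside an event of probability $C\sqrt\ell\,t^{-1/3}\log^3t$, any two geodesics from $\{(x,1):|x|\le\ell\}$ to $\{(y,t):|y-\lambda t|\le t^{2/3}\log^3t\}$ have a common vertex.
\end{lemma}
\begin{proof}
Write $G(x,y)=G_{(x,1),(y,t)}$. Use the rotated parts (i) and (iii) of Lemma \ref{lem:ls} with $s=2\log^3t$. Outside an event of the stated probability, $G(x,y)-G(x',y)$ does not depend on $y$ for $x,x',y$ in the given ranges.

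Consider the geodesics $x\to y$ and $x'\to y'$ with $x\le x'$. They meet by planarity unless $x<x'$ and $y<y'$. In that case the geodesics $x\to y'$ and $x'\to y$ meet at a vertex. Exchanging their tails there gives intersecting paths $x\to y$ and $x'\to y'$ of total weight $G(x,y')+G(x',y)=G(x,y)+G(x',y')$. These paths must be the two geodesics.
\end{proof}

\begin{lemma}\label{lem:fl}
Let $m^{1/4}\le t\le m$. Outside an event negligible in $m$, every geodesic $\pi$ from $\{(x,1):|x|\le t^{2/3}\}$ to $\{(y,m):|y-\lambda m|\le m^{2/3}\}$ satisfies $|\pi(t)-\lambda t|\le t^{2/3}\log^2t$. So does $\pi^\infty$.
\end{lemma}
\begin{proof}
For $\pi^\infty$ this is the rotated form of \eqref{exit}. For the rest, let $\pi'$ be the $B^\beta$-geodesic from $(\lceil t^{2/3}\rceil,1)$, where $\beta=\alpha+Cm^{-1/3}\log m$ and $C$ is large. By \eqref{exit}, outside a negligible event, $\pi'(m-1)>\lambda m+m^{2/3}$ and $\pi'(t)\le\lambda t+C't^{2/3}\log m$. Each $\pi$ in the statement starts and ends weakly to the left of $\pi'$. By uniqueness it stays weakly to the left. The lower bound is symmetric.
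\end{proof}

\section{Busemann functions seen from a geodesic}
Let $\Gamma$ be the bi-infinite up-right path made of the $F$-geodesic from $(0,0)$ and the $B$-geodesic from $(0,1)$. Put
\[
U(x)=F(x,0)+B(x,1),\quad a_x=F(x,0)-F(x-1,0),\quad b_x=B(x-1,1)-B(x,1).
\]
We call the variables $a_x$, $b_x$, the $\w^F_v$ in rows $\le-1$ and the $\w^B_v$ in rows $\ge2$ the \emph{coordinates}. The increments of $F$ in rows $\le0$ and of $B$ in rows $\ge1$ use disjoint sets of weights. Hence, by the Burke property, the coordinates are independent under $\P$. In particular $U$ is a random walk with symmetric steps $a_x-b_x$. The rotation $(x,i)\mapsto(-x,1-i)$ turns each statement below about $F$ into one about $B$.

\subsection{Dual geodesics}
The \emph{dual geodesic} from $v$ steps repeatedly to that one of $v+e_1,v+e_2$ where $F$ is smaller. Let $\varrho_k(u)$ be the column at which the dual geodesic from $(u,-k)$ reaches row $0$.

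Call $y$ a descent of row $i+1$ if $F(y,i)>F(y-1,i+1)$. The $F$-geodesic from $(x,i+1)$ steps down at the last descent $\le x$. The dual geodesic from $(u,i)$ steps up one column before the first descent $>u$. So the former steps down at a column $\le u$ exactly when the latter steps up at a column $\ge x$. By iteration, the $F$-geodesic $\pi$ from $(x,0)$ satisfies
\begin{equation}\label{gal}
\pi(-k)\le u\iff\varrho_k(u)\ge x .
\end{equation}
Let $G^*$ denote passage times in the weights $\w^F$. Iterating \eqref{dual} gives
\begin{equation}\label{inv}
F(u,i)=\min_{x\ge u}\big[F(x,0)-G^*_{(u,i),(x,-1)}\big],\qquad i\le-1,
\end{equation}
and the dual geodesic is the only optimal path. Thus the coordinates determine $F$ in rows $\le0$ and $B$ in rows $\ge1$. Through \eqref{rec} they determine $\Gamma$ and all the weights.

\subsection{Conditioning on the position of the maximum}
Put
\[
y_m=U(0)-U(m),\qquad y'_m=U(0)-U(-m),\qquad T_m=\sum_{-m<x\le m}(a_x+b_x),
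\]
and let $\cM_m=\{U(x)<U(0)\text{ for }0<|x|\le m\}$. For positive integers $N_-,N_+$ define
\[
\Q=\P\big(\,\cdot\mid U(x)<U(0)\text{ for all }x\in[-N_-,N_+]\setminus\{0\}\big).
\]
We also write $\Q[\,\cdot\,]$ for expectation. No constant below depends on $N_\pm$.

Let $\hP^\beta$ be the law of the coordinates under which the dual weights are i.i.d.\ $\mathrm{Exp}(1)$ and, independently of them, $(a_x,b_x)_{-m<x\le m}$ has for each $m$ the density
\begin{equation}\label{palm}
\beta^{4m}e^{-\beta T_m}(1+\beta y_m)(1+\beta y'_m)\one_{\cM_m}.
\end{equation}
These are consistent probability densities. Indeed, a walk whose steps are differences of independent $\mathrm{Exp}(\beta)$ variables undershoots $0$ by an $\mathrm{Exp}(\beta)$ amount, so $1+\beta y$ is harmonic for the walk killed below $0$. Under $\hP^\beta$ we define $F$ by \eqref{inv}, $B$ by the rotated formula, and the weights and $\Gamma$ by \eqref{rec}. The probability bound in Lemma \ref{lem:reg} shows that the minima are a.s.\ attained. Ties do not occur, because the dual weights have densities.

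\begin{lemma}\label{lem:den}
Let $\cE$ be an event determined by $(a_x,b_x)_{-m<x\le m}$, the dual weights and independent auxiliary variables. For $p>1$,
\[
\Q(\cE)\le C_p\,m\,\P(\cE)^{1-1/p}.
\]
The same holds for $\hP^\beta$, with rate $\beta$ in place of $\alpha$ on the right.
\end{lemma}
\begin{proof}
Let $h_N(y)$ be the probability that the walk with steps $b_x-a_x$, started at $y\ge0$, is positive after each of its first $N$ steps. It is classical that $h_N(y)\le C(1+y)N^{-1/2}$ and $h_N(0)\ge cN^{-1/2}$ \cite{Koz}. On the variables in question, $d\Q/d\P$ is the product of a right and a left factor. If $m\le N_+/2$, the right factor is $0$ or $h_{N_+-m}(y_m)/h_{N_+}(0)\le C(1+y_m)$. Otherwise it is at most $1/h_{N_+}(0)\le C\sqrt m$. So the density is at most $C(\sqrt m+|y_m|)(\sqrt m+|y'_m|)$, whose $L^p(\P)$ norm is at most $C_pm$. Apply H\"older's inequality. For $\hP^\beta$ use \eqref{palm}.
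\end{proof}

\subsection{Observables}
Fix a depth $R\ge1$. The \emph{box of width $w$} consists of the coordinates $(a_x,b_x)_{-w<x\le w}$ and the dual weights in $[-w,w]\times([-R,-1]\cup[2,R+1])$. Let $\cR_{w,R}$ be the event that
\begin{equation}\label{reg}
F(x+m,0)-F(x,0)>G^*_{(x,-R),(x+m,-1)}\qquad\text{for all }|x|\le2w,\ m\ge w,
\end{equation}
and that the rotated inequalities hold.

\begin{lemma}\label{lem:reg}
There is $C_1\ge1$ such that for $w\ge C_1R$ the complement of $\cR_{w,R}$ has probability at most $Ce^{-cw}$ under $\P$, $\Q$ and $\hP^\beta$. On $\cR_{w,R}$:
\begin{enumerate}[{\rm(i)}]
\item the dual geodesic from $(x,i)\in[-2w,2w]\times[-R,-1]$ reaches row $0$ in $[x,x+w)$;
\item the box of width $3w$ determines the increments of $F$ on $[-2w,2w]\times[-R,0]$ and the $F$-geodesics from $[-w,w]\times\{0\}$ down to row $-R$;
\item $-w<\Gamma(-R)\le\Gamma(R)<w$.
\end{enumerate}
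\end{lemma}
\begin{proof}
Under the product law the left side of \eqref{reg} is a sum of $m$ exponentials of mean larger than $1$. The right side is a maximum of at most $\binom{m+R}{R}$ sums of $m+R$ exponentials of mean $1$. If $m\ge C_1R$ and $C_1$ is large, Chernoff's bound shows that one such inequality fails with probability at most $Ce^{-cm}$. Apply Lemma \ref{lem:den} and sum over $x$ and $m$.

On $\cR_{w,R}$, an endpoint $x+m$ with $m\ge w$ in the formula \eqref{inv} for $F(x,i)$ gives a value above $F(x,0)$. The endpoint $x$ gives a value below $F(x,0)$. This proves (i). Parts (ii) and (iii) follow from (i) and \eqref{gal}.
\end{proof}

\begin{definition}
An \emph{observable of depth $R$} is a Borel function $g$ of $\Gamma(-R),\dots,\Gamma(R)$ and of the increments of $F$ in rows $[-R,0]$ and of $B$ in rows $[1,R+1]$, both restricted to the columns $[\Gamma(-R)-R,\Gamma(R)+R]$, such that $|g|\le C\big(R+\Gamma(R)-\Gamma(-R)\big)^2$. We put $c_g(\beta)=\hE^\beta g$.
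\end{definition}

Below, constants depend on $g$ only through the constant in this definition, unless $g$ is said to be fixed. By Lemma \ref{lem:reg}, for $w\ge C_1R$ there is a function $g^{(w)}$ of the box of width $3w$, bounded by $Cw^2$, that equals $g$ on $\cR_{w,R}$. Under $\Q$ and under $\hP^\beta$,
\begin{equation}\label{approx}
\|g\|_p\le C_pR^2,\qquad\|g-g^{(w)}\|_p\le C_pe^{-c_pw}.
\end{equation}
Write $g$ as the telescoping sum of the $g^{(w)}$ and differentiate \eqref{palm} in $\beta$. The $j$th derivative multiplies the density by a function of $L^2(\hP^\beta)$ norm at most $C_jm^j$. It follows that
\begin{equation}\label{smooth}
c_g\in C^\infty(0,1),\qquad|c_g'|+|c_g''|\le CR^4 .
\end{equation}

\section{Second order local stationarity}
Let $\cO_k$ be the $\sigma$-algebra generated by the weights outside the rows $(-k,k]$, by $\Gamma(-k)$ and $\Gamma(k)$, and by the total weight of $\Gamma$ in the rows $(-k,k]$. It determines $\Gamma$ outside these rows. This section proves the following estimate. All norms in it are taken under $\Q$.

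\begin{theorem}\label{thm:mix}
Let $k^{2/3}\le N_-\wedge N_+$.
\begin{enumerate}[{\rm(i)}]
\item If $g$ is a fixed observable with $c_g(\alpha)=c_g'(\alpha)=0$, then $\|\Q[g\mid\cO_k]\|_2\le Ck^{-2/3+\eps}$ for every $\eps>0$.
\item There is $\eta_0>0$ such that $\|\Q[g\mid\cO_k]-c_g(\alpha)\|_2\le Ck^{-1/8}$ for every observable of depth at most $k^{\eta_0}$.
\end{enumerate}
\end{theorem}

\subsection{The conditional law in a box}
Let $\cG_w$ be generated by $y_w,y'_w,T_w$ and all coordinates outside the box of width $w$. For a given depth these $\sigma$-algebras decrease in $w$.

\begin{proposition}\label{prop:ens}
For each $\eps>0$ there is $\eta>0$ such that, for $p\ge1$, $w\le N_-\wedge N_+$ and every observable of depth $R\le w^\eta$,
\[
\|\Q[g\mid\cG_w]-c_g(\alpha)\|_p\le Cw^{-1/2+\eps}.
\]
If $c_g'(\alpha)=0$, the right side can be replaced by $Cw^{-1+\eps}$.
\end{proposition}
\begin{proof}
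We may assume that $w$ is large. Let $\ell=w^{3\eta}$, $m=3\lfloor\sqrt\ell\rfloor$ and $\nu=w-m$. Abbreviate
\[
(T,z,z')=(T_w,y_w,y'_w),\qquad(t,y,y')=(T_m,y_m,y'_m),\qquad\beta=4w/T.
\]
In this proof $A\approx A'$ means $A=A'(1+O(\ell^{C}/w))$ with an absolute exponent $C$. By Lemma \ref{lem:den} and the inequalities of Chernoff and Markov, outside a $\cG_w$-measurable event negligible in $w$ we have
\begin{equation}\label{good}
z,z'\le\ell\sqrt w,\qquad|T-4w/\alpha|\le\ell\sqrt w,\qquad\Q(t>\ell\mid\cG_w)\le1/w.
\end{equation}
Assume \eqref{good}. Given $\cG_w$, the dual weights in the box remain i.i.d.\ and independent of the increments. The $4w$ increments in the box are uniformly distributed subject to $\cM_w$ and the values of $T,z,z'$. Hence the conditional density of $(a_x,b_x)_{-m<x\le m}$ is proportional to
\begin{equation}\label{cond}
\one_{\cM_m}\int_0^{T-t}V(y,z,s)\,V(y',z',T-t-s)\,ds,
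\end{equation}
where, by Lemma \ref{lem:vol}, $V=0$ for $s\le|z-y|$ and otherwise
\[
V(y,z,s)=\big(s^2-(z-y)^2\big)^{\nu-1}-\big(1-\tfrac1\nu\big)(s+y+z)^{\nu-2}\big((s-y-z)^+\big)^\nu .
\]
We evaluate \eqref{cond} for $t\le\ell$, in which case also $y,y'\le\ell$.

Let $s$ be of order $w$ and put $\kappa=2\nu/s$. Then $V=(s^2-(z-y)^2)^{\nu-1}(1-e^{-\Delta})$, where
\[
\Delta=-\log\Big(1-\frac1\nu\Big)+\log\frac{s+y+z}{s-y-z}-(\nu-1)\log\Big(1-\frac{4yz}{s^2-(z-y)^2}\Big).
\]
The three terms are positive. They are $\approx1/\nu$, $\approx\kappa(y+z)/\nu$ and $\approx\kappa^2yz/\nu$ respectively. So $\Delta\approx(1+\kappa y)(1+\kappa z)/\nu$ and $\Delta^2=O(\ell^4/w)$. Consequently
\begin{gather*}
1-e^{-\Delta}\approx\Delta e^{-\Delta/2}\approx\frac{(1+\kappa y)(1+\kappa z)}\nu\exp\Big(-\frac{\kappa z}{2\nu}-\frac{\kappa^2yz}{2\nu}\Big),\\
\big(s^2-(z-y)^2\big)^{\nu-1}\approx s^{2\nu-2}\exp\Big(-\frac{\kappa^2z^2}{4\nu}+\frac{\kappa^2yz}{2\nu}\Big).
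\end{gather*}
The two terms in $yz$, which are of order $w^{-1/2}$, cancel. We obtain
\begin{equation}\label{Vas}
V(y,z,s)\approx\nu^{-1}s^{2\nu-2}(1+\kappa y)\,\psi_z(\kappa),\qquad
\psi_z(\kappa)=(1+\kappa z)\exp\Big(-\frac{\kappa^2z^2}{4\nu}-\frac{\kappa z}{2\nu}\Big).
\end{equation}

Substitute $s=(T-t)u$ in \eqref{cond}. For $u\in[\frac14,\frac34]$ the new integrand is
\[
\approx\nu^{-2}(T-t)^{4\nu-3}\big(u(1-u)\big)^{2\nu-2}H(u),\qquad H(u)=(1+\kappa y)(1+\kappa'y')\psi_z(\kappa)\psi_{z'}(\kappa'),
\]
with $\kappa=2\nu/((T-t)u)$ and $\kappa'=2\nu/((T-t)(1-u))$. On this interval the first two derivatives of $\log H$ are $O(\ell^2)$, and $H(\frac12)\ge e^{-C\ell^2}$.

The Beta$(2\nu-1,2\nu-1)$ law gives mass at most $Ce^{-c\ell^4}$ to $\{|u-\frac12|>\ell^2/\sqrt w\}$. Since always $V\le s^{2\nu-2}$, this region contributes a relative error at most $C\nu^2e^{C\ell^2-c\ell^4}$. In the remaining region
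\[
H(u)=H(\tfrac12)+H'(\tfrac12)(u-\tfrac12)+O\big(H(\tfrac12)\ell^8/w\big),
\]
and the linear term integrates to zero by symmetry. At $u=\frac12$ we have $\kappa=\kappa'\approx\beta$. Moreover $(T-t)^{4\nu-3}\approx T^{4\nu-3}e^{-\beta t}$. Up to a $\cG_w$-measurable factor, \eqref{cond} is therefore
\[
\approx e^{-\beta t}(1+\beta y)(1+\beta y')\one_{\cM_m}\qquad\text{on }\{t\le\ell\}.
\]
This is proportional to \eqref{palm}. Both laws give mass at most $1/w$ to $\{t>\ell\}$, so their total variation distance is $O(\ell^C/w)$.

Apply this to $g^{(m/3)}$, which is defined because $m/3\ge C_1R$. By \eqref{approx}, \eqref{smooth} and $|\beta-\alpha|\le C\ell/\sqrt w$, on the event \eqref{good}
\[
\Q[g^{(m/3)}\mid\cG_w]=c_g(\beta)+O(\ell^C/w)=c_g(\alpha)+c_g'(\alpha)(\beta-\alpha)+O(\ell^C/w).
\]
The complement of \eqref{good} and the difference $g-g^{(m/3)}$ contribute less than any power of $w$ to the $L^p$ norm. Now take $\eta$ small.
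\end{proof}

\subsection{Upper bound on $\Q(\cD_{w,k})$}
Define
\[
\cD_{w,k}=\{\varrho_k(u)\in[-2w,2w]\text{ for some }u\in\Z\}.
\]
This is the event that a dual geodesic of height $k$ ends near $\Gamma$.

\begin{proposition}\label{prop:D}
For $\eps>0$ and $1\le w\le k^{2/3}\le N_-\wedge N_+$ we have $\Q(\cD_{w,k})\le Ck^\eps\,(w/k^{2/3})^2$.
\end{proposition}
\begin{proof}
Let $\eta>0$ be small, $s=k^\eta$ and $L=\lfloor k^{2/3}/s^2\rfloor$. We may assume that $k$ is large and $4w\le L$, since otherwise the bound is trivial. We first discard three events that are negligible in $k$ under $\Q$.

By \eqref{exit}, outside a $\P$-negligible event, the $F$-geodesics from $(-2w,0)$ and $(2w+1,0)$ reach row $-k$ within $sk^{2/3}$ of $-\lambda k$. Use Lemma \ref{lem:reg} with depth $k$ and width of order $k$. Up to an error $Ce^{-ck}$ under both $\P$ and $\Q$, this event depends only on a box of width $Ck$. By Lemma \ref{lem:den} its failure is also $\Q$-negligible. In view of \eqref{gal}, we need only consider $|u+\lambda k|\le sk^{2/3}$.

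Next apply Lemma \ref{lem:ls}, with $2s$, to the dual weights in rows $-k,\dots,-1$. These are i.i.d.\ and independent of $(a,b)$ under both measures. Outside a negligible event, for all the remaining $u$ and all $|x|\le L$,
\begin{equation}\label{sand}
I^+_x\le G^*_{(u,-k),(x,-1)}-G^*_{(u,-k),(x-1,-1)}\le I^-_x .
\end{equation}
The rates of $I^\pm$ are within $C/\sqrt L$ of $\alpha$.

Finally, by Chernoff's bound and Lemma \ref{lem:den}, we may assume that the sums of $a_i-b_i$ and of $a_i-I^\pm_i$ over all subintervals of $(-2w,2w]$ are at most $h=s\sqrt w$ in absolute value.

Suppose now that $z=\varrho_k(u)\in[-2w,2w]$. Since $z$ is the minimizer in \eqref{inv}, \eqref{sand} gives
\[
\sum_{z<i\le x}(a_i-I_i^+)>0\quad(z<x\le L),\qquad\sum_{x<i\le z}(I_i^--a_i)>0\quad(-L\le x<z).
\]
Also $\cM_L$ holds $\Q$-a.s. Therefore $\cM_{2w}\cap\cE_+\cap\cE_-$ occurs, where
\begin{align*}
\cE_+&=\Big\{\sum_{2w<i\le x}(a_i-I^+_i)>-h\text{ and }\sum_{2w<i\le x}(b_i-a_i)>-h\text{ for }2w<x\le L\Big\},\\
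\cE_-&=\Big\{\sum_{x<i\le-2w}(I^-_i-a_i)>-h\text{ and }\sum_{x<i\le-2w}(a_i-b_i)>-h\text{ for }-L\le x<-2w\Big\}.
\end{align*}
By Lemma \ref{lem:ls}(ii) these three events are independent under $\P$. We have $\P(\cM_{2w})=h_{2w}(0)^2\le C/w$. Each of $\cE_\pm$ asks three independent walks to stay ordered for at least $L/2$ steps, so Lemma \ref{lem:three} gives $\P(\cE_\pm)\le Ck^\eta(h/\sqrt L)^3$. The intersection thus has $\P$-probability at most $Ck^{14\eta}w^2k^{-2}$. By Lemma \ref{lem:den} with $m=L$, its $\Q$-probability is at most $C_pk^{2/3}(k^{14\eta}w^2k^{-2})^{1-1/p}$. Take $\eta$ small and $p$ large.
\end{proof}

\begin{lemma}\label{lem:res}
For each $\eps>0$ there is $p$ with the following property. If $R<k$, $k^\eps\vee C_1R\le w\le k^{2/3}\le N_-\wedge N_+$, and $f$ is a function of the coordinates with $\Q[f\mid\cG_w]=0$, then
\[
\|\Q[f\mid\cO_k]\|_2\le Ck^{-2/3+\eps}\,w\,\|f\|_p .
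\]
\end{lemma}
\begin{proof}
Let $\zeta,\zeta'$ be two sets of coordinates of law $\Q$ that share the variables generating $\cG_w$ and are conditionally independent given them. Normalize $F(-w,0)=B(-w,1)=0$ in both. The triple $(y_w,y'_w,T_w)$ determines the sums of $a_x$ and of $b_x$ over the box. So $F(\cdot,0)$ and $B(\cdot,1)$ agree in the two copies outside $(-w,w)$. The value $U(0)=y'_w$ also agrees.

Let $\cE$ be the event that one of the copies lies in $\cD_{w,k}$, in the rotated event, or outside $\cR_{w,R}$. It has probability at most $Ck^\eps w^2k^{-4/3}$. Off $\cE$, Lemma \ref{lem:reg}(i) shows that in neither copy does a dual geodesic from row $-k$ touch $[-w,w]\times[-R,-1]$. A path that avoids this rectangle has the same value in \eqref{inv} in both copies. Hence $F(\cdot,-k)$ agrees in the two copies, and by uniqueness of the optimal path so does $\varrho_k$. By \eqref{gal}, $\Gamma(-k)$ agrees. The weights in rows $\le-k$ agree, because they are determined by $F(\cdot,-k)$ and the dual weights below row $-k$. The rotated statements hold too. The weight of $\Gamma$ in rows $(-k,k]$ equals
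\[
U(0)-F(\Gamma(-k),-k)-B(\Gamma(k),k+1),
\]
so it agrees as well.

Thus every $\cO_k$-measurable $\Psi\in L^2$ satisfies $\Psi(\zeta)=\Psi(\zeta')$ a.s.\ off $\cE$. By conditional independence $f(\zeta)\Psi(\zeta')$ has mean zero. Therefore
\[
|\Q[f\Psi]|=\big|E\big[f(\zeta)\one_\cE(\Psi(\zeta)-\Psi(\zeta'))\big]\big|\le2\|\Psi\|_2\|f\|_p\big(Ck^\eps w^2k^{-4/3}\big)^{\frac12-\frac1p}.
\]
The claim follows for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
We may assume that $\eps$ is small and $k$ is large. Write $g_w=\Q[g\mid\cG_w]$. For (i), let $w_0<\dots<w_J$ be the powers of $2$ in $[k^\eps,k^{2/3}]$, and decompose
\[
g=(g-g_{w_0})+\sum_{i=1}^J(g_{w_{i-1}}-g_{w_i})+g_{w_J}.
\]
Proposition \ref{prop:ens} gives $\|g_{w_i}\|_p\le Ck^\eps/w_i$. Apply Lemma \ref{lem:res} with $w=w_0$ to the first term and with $w=w_i$ to the $i$th term of the sum. Bound the last term by its norm. Each of the $O(\log k)$ terms contributes at most $Ck^{-2/3+2\eps}$, which proves (i).

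For (ii) take the single width $w=\lfloor k^{1/3}\rfloor$. By \eqref{approx} the same two results give the bound $CR^2k^{-1/3+\eps}+Ck^{-1/6+\eps}$, provided $\eta_0$ is small.
\end{proof}

\section{Fluctuations along a stationary geodesic}\label{sec:st}
\subsection{The stationary geodesic}
Let $n$ be large and $N=\lfloor n^{2/3}\log^6n\rfloor$. For $0\le j\le n$ put $U_j(x)=F(x,j)+B(x,j+1)$. Let $X_j$ be the a.s.\ unique maximizer of $U_j$ in the window $|x-q_j|\le N$. Let $\Gamma^j$ consist of the $F$-geodesic from $(X_j,j)$ and the $B$-geodesic from $(X_j,j+1)$. With $Z(x)=F(x,0)+B(q_n+x,n+1)$ define
\begin{align*}
\cA&=\Big\{\max_{|x|\le N/4}Z(x)\ge\max_{N/3\le|x|\le N}Z(x)+\sqrt N\Big\},\\
\cC&=\big\{|X_j-q_j|\le N/2\text{ for }0\le j\le n,\text{ and }\Gamma^0=\dots=\Gamma^n\big\}.
\end{align*}
The event $\cA$ depends only on the weights outside rows $1,\dots,n$. Since $Z$ is a centered random walk, $\P(\cA)\to p_0>0$ by Donsker's theorem.

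\begin{lemma}\label{lem:C}
The event $\cA\setminus\cC$ is negligible in $n$.
\end{lemma}
\begin{proof}
Use \eqref{exit} and \eqref{tail} with $s=\log n$ and a union bound. Outside a negligible event, for all $i,j\in[0,n]$ and $|x|\le N$,
\[
|U_j(q_j+x)-Z(x)-\gamma n|\le Cn^{1/3}\log n,\qquad|\Gamma^j(i)-X_j-\lambda(i-j)|\le n^{2/3}\log n .
\]
(Across fewer than $n^{1/4}$ rows, use that the increment is a sum of $O(n^{1/4})$ exponentials, and that the displacement is monotone in the number of rows.) On $\cA$ the first bound gives $|X_j-q_j|\le N/3$. By the second, $\Gamma^j(i)$ then lies in the window of row $i$.

By \eqref{rec}, $U_i(\Gamma^j(i))\ge U_j(X_j)$. As $i$ and $j$ are arbitrary, all the maxima $U_j(X_j)$ are equal, and $\Gamma^j(i)=X_i$ for all $i,j$. This gives $\cC$.
\end{proof}

From now on $\Gamma$ denotes, on $\cC$, the common path. Its part in rows $1,\dots,n$ is the geodesic from $(X_0,1)$ to $(X_n,n)$; call its weight $W$. Write $\tE[\,\cdot\,]=\E[\one_{\cA\cap\cC}\,\cdot\,]$ and $\Lambda_n=[n^{9/10},n-n^{9/10}]$. For an observable $g$, let $g[j]$ be its value after the translation that takes $(X_j,j)$ to the origin.

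Say that $\Psi$ is \emph{$k$-remote from $j$} if on $\cC$ it equals a Borel function, bounded by $n^2$, of $W$ and of the weights and vertices of $\Gamma$ outside the rows $(j-k,j+k]$. Here all weights outside these rows are allowed, whether or not they lie on $\Gamma$.

\begin{lemma}\label{lem:rem}
Let $j\in\Lambda_n$, $k\le n^{9/10}$, and let $\Psi$ be $k$-remote from $j$. Then
\[
\big|\tE\big[(g[j]-c_g(\alpha))\Psi\big]\big|\le C\theta_k\big(\tE|\Psi|^2\big)^{1/2}+Cn^{-5},
\]
where $\theta_k=k^{-2/3+\eps}$ for $g$ as in Theorem \ref{thm:mix}{\rm(i)}, and $\theta_k=k^{-1/8}$ for $g$ as in Theorem \ref{thm:mix}{\rm(ii)}.
\end{lemma}
\begin{proof}
Let $\Psi'$ be $\one_\cA$ times the same function evaluated on $\Gamma^j$. By Lemma \ref{lem:C} and \eqref{approx}, replacing $\one_{\cA\cap\cC}\Psi$ by $\one\{|X_j-q_j|\le N/2\}\Psi'$ changes both sides by $O(n^{-5})$. Condition on $X_j=x$, where $|x-q_j|\le N/2$. The translated coordinates then have law $\Q$ with $N_\pm\ge N/2\ge k^{2/3}$, and $\Psi'$ is $\cO_k$-measurable. Apply Theorem \ref{thm:mix}, and average over $x$ with the Cauchy--Schwarz inequality.
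\end{proof}

Taking $\Psi=1$, we see that for a fixed observable
\begin{equation}\label{lln}
\tE\,g[j]\to p_0\,c_g(\alpha)\qquad\text{uniformly in }j\in\Lambda_n .
\end{equation}
For $g=\Gamma(0)-\Gamma(-1)$ the sum of $g[j]$ over $\Lambda_n$ telescopes on $\cC$ to $\lambda|\Lambda_n|+O(N)$. Hence $c_g(\alpha)=\lambda(\alpha)$. As $\alpha$ was arbitrary, $c_g(\beta)=\lambda(\beta)$ for all $\beta$. Now define
\[
\mu(\lambda(\beta))=\hE^\beta\sum_{v\in\Gamma\text{ in row }0}\varphi_v(\Gamma).
\]
This function is smooth by \eqref{smooth}. For a path $\pi$ and a set $\Lambda$ of rows put
\begin{equation}\label{Y}
Y_j(\pi)=\sum_{v\in\pi\text{ in row }j}\varphi_v(\pi)-\mu(\lambda)-\mu'(\lambda)\big(\pi(j)-\pi(j-1)-\lambda\big),\qquad Y_\Lambda(\pi)=\sum_{j\in\Lambda}Y_j(\pi).
\end{equation}
The argument is omitted when $\pi=\Gamma$. The observable $Y_0$ has
\[
c_{Y_0}(\beta)=\mu(\lambda(\beta))-\mu(\lambda)-\mu'(\lambda)(\lambda(\beta)-\lambda),
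\]
so it satisfies the hypothesis of Theorem \ref{thm:mix}(i).

Let $\cH$ denote the collection of $X_0,X_n,W$ and the weights outside rows $1,\dots,n$. Let $j\in\Lambda_n$ and $1\le k\le n$. Suppose that $\Psi$ is a function of $\cH$ and of $(Y_i:i\in\Lambda_n,\,|i-j|\ge k)$, bounded by $n^2$ on $\cC$. Then
\begin{equation}\label{key}
|\tE[Y_j\Psi]|\le Ck^{-11/20}\big(\tE|\Psi|^2\big)^{1/2}+Cn^{-5}.
\end{equation}
For bounded $k$ this is the Cauchy--Schwarz inequality. Otherwise apply Lemma \ref{lem:rem} with $(k-r-1)\wedge\lfloor n^{9/10}\rfloor$ in place of $k$, and note that $\frac9{10}\cdot\frac23>\frac{11}{20}$. All that matters below is that $\frac{11}{20}>\frac12$.

\subsection{The variance and the Gaussian limit}
For $K$ a power of $2$ put
\begin{equation}\label{sigK}
g^K=Y_0\sum_{|i|<K}Y_i,\qquad\sigma_K^2=\hE^\alpha g^K .
\end{equation}
The function $g^K$ is an observable of depth $K+r+2$.

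\begin{lemma}\label{lem:var}
For every interval $\Lambda\subset\Lambda_n$ we have $\tE\,Y_\Lambda^2\le C|\Lambda|$. There is $\sigma=\sigma(\lambda)\ge0$ such that $|\sigma_K^2-\sigma^2|\le CK^{-1/20}$ and $n^{-1}\tE\,Y_{\Lambda_n}^2\to p_0\sigma^2$.
\end{lemma}
\begin{proof}
Let $v_n<\infty$ be the largest value of $\tE\,Y_\Lambda^2/|\Lambda|$ over intervals $\Lambda\subset\Lambda_n$. The set $\Lambda(j,k)=\{i\in\Lambda:k\le|i-j|<2k\}$ consists of at most two intervals of length at most $k$. On $\cC$ the sum of $Y_i$ over it is $O(n)$. So \eqref{key} gives
\begin{equation}\label{ann}
|\tE[Y_jY_{\Lambda(j,k)}]|\le Ck^{-1/20}\sqrt{v_n}+Cn^{-5}.
\end{equation}
Sum over $j\in\Lambda$ and over powers $k\le n$ of $2$, and use $\tE\,Y_j^2\le C$. We get $v_n\le C+C\sqrt{v_n}$, so $v_n\le C$.

Now let $n\to\infty$ in \eqref{ann}, with $\Lambda=\Lambda_n$, $j=\lfloor n/2\rfloor$ and $k=K$ fixed. By \eqref{lln}, $|\sigma_{2K}^2-\sigma_K^2|\le CK^{-1/20}$. Hence $\sigma_K^2$ converges at the stated rate. Finally, by \eqref{ann}, $\tE[Y_jY_{\Lambda_n}]$ is bounded, and for all but $2K$ values of $j$ it equals $\tE\,g^K[j]+O(K^{-1/20})$. Let $n\to\infty$ and then $K\to\infty$. This proves the last claim, and shows that the limit of $\sigma_K^2$ is nonnegative.
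\end{proof}

\begin{proposition}\label{prop:clt}
There is $c>0$ with the following property. Let $\Phi$ be a function of $\cH$ with $|\Phi|\le1$, and let $\Lambda\subset\Lambda_n$ be an interval with $|\Lambda|\ge n^{9/10}$. Then, uniformly in $\Phi$, $\Lambda$ and bounded $\theta\in\R$,
\[
\Big|\tE\Big[\Phi\Big(e^{\ii\theta Y_\Lambda/\sqrt{|\Lambda|}}-e^{-\sigma^2\theta^2/2}\Big)\Big]\Big|\le Cn^{-c}.
\]
\end{proposition}
\begin{proof}
Put $\tau=\theta/\sqrt{|\Lambda|}$, $\psi(\theta)=\tE[\Phi e^{\ii\tau Y_\Lambda}]$ and $A_{j,k}=\sum_{i\in\Lambda:\,|i-j|\ge k}Y_i$. Let $K$ be a power of $2$ of order $n^\delta$, where $\delta>0$ is small. By \eqref{approx} the $Y_i$ have bounded moments under $\tE$. Taylor's formula gives
\begin{equation}\label{stein}
\begin{split}
\psi'(\theta)={}&\frac{\ii}{\sqrt{|\Lambda|}}\sum_{j\in\Lambda}\tE\big[\Phi Y_je^{\ii\tau A_{j,K}}\big]\\
&-\frac\theta{|\Lambda|}\sum_{j\in\Lambda}\tE\big[\Phi Y_j(Y_\Lambda-A_{j,K})e^{\ii\tau A_{j,K}}\big]+O\big(K^2|\Lambda|^{-1/2}\big).
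\end{split}
\end{equation}
In the first sum write
\[
e^{\ii\tau A_{j,K}}=1+\sum_{k}\big(e^{\ii\tau A_{j,k}}-e^{\ii\tau A_{j,2k}}\big),
\]
where $k$ runs over the powers of $2$ in $[K,n]$. By Lemma \ref{lem:var} the $k$th difference has $L^2$ norm at most $C|\tau|\sqrt k$. Apply \eqref{key} to $\Phi$ times each difference, and with $k=n$ to $\Phi$ itself. The first term of \eqref{stein} is then $O(K^{-1/20})$.

In the second sum, $Y_j(Y_\Lambda-A_{j,K})=g^K[j]$ except for at most $2K$ values of $j$, which contribute $O(K^2/|\Lambda|)$. Let $k=\lfloor n^{1/4}\rfloor$. Replace $A_{j,K}$ in the exponent by $A_{j,2k}$, at a cost $O(Kk|\Lambda|^{-1/2})$. The factor multiplying $g^K[j]$ is now $k$-remote from $j$. If $\delta<\eta_0/4$, Lemma \ref{lem:rem} lets us replace $g^K[j]$ by $\sigma_K^2$, at a cost $O(k^{-1/8})$. Then replace $A_{j,2k}$ by $Y_\Lambda$, at a cost $O(k|\Lambda|^{-1/2})$, and $\sigma_K^2$ by $\sigma^2$.

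For small $\delta$ we arrive at $\psi'(\theta)=-\sigma^2\theta\psi(\theta)+O(n^{-c})$. Integrate from $0$.
\end{proof}

\subsection{Lower bound on $\sigma$}
We resample single values of $F$, normalized by $F(0,0)=0$. Let $z$ lie in a positive row. Given all other values of $F$, the value $F(z)$ has density proportional to
\begin{equation}\label{gibbs}
e^{-\w_z-\w_{z+e_1}-\w_{z+e_2}}\quad\text{on}\quad\big(F(z-e_1)\vee F(z-e_2),\ F(z+e_1)\wedge F(z+e_2)\big),
\end{equation}
where the weights are expressed by \eqref{rec}. To see this, note that the values of $F$ off the quadrant $z+\Z^2_{\ge0}$ are independent of the weights in the quadrant. Given these values, the map from the four weights on $z+\{0,1\}^2$ to the four values of $F$ there is triangular with Jacobian $1$. The remaining values of $F$ are produced from the remaining weights without reference to $F(z)$.

\begin{proof}[Proof of Theorem \ref{thm:pos}]
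Let $\Sigma=Y_{\Lambda_n}(\Gamma^n)$. By Lemma \ref{lem:reg} with depth $n$ and a union bound over $X_n$, we have $\E\Sigma^4\le n^C$. Lemmas \ref{lem:C} and \ref{lem:var} then give $n^{-1}\E[\one_\cA\Sigma^2]\to p_0\sigma^2$.

Let $j$ run over the multiples of $10$ in $\Lambda_n$ at distance at least $10$ from its ends. Put $v=(\Gamma^n(j),j)$, $z=v-e_1$ and $u=z-e_2$. The value $\Gamma^n(j+1)$ is a function of $F$ in rows $>j$, and $\Gamma^n(j)$ is the last descent of row $j+1$ not exceeding it. So the event $\{\Gamma^n(j)=x\}$ does not involve $F(x-1,j)$. Let $\cK_j$ be generated by $z$ and the values of $F$ off $z$. Then $\cA\in\cK_j$, and given $\cK_j$ the value $F(z)$ has the density \eqref{gibbs}. We now define an event $\cE_j\in\cK_j$ and a variable $\xi_j$.

In case (i) let
\[
\cE_j=\{F(u)>F(v-2e_1)\vee F(v-2e_2),\ F(u-e_1)>F(u-e_2)\},\quad\xi_j=2\cdot\one\{F(z)>F(v-e_2)\}.
\]
On $\cE_j$ the path visits $u-e_1$, $u$, then one of $z$ and $v-e_2$, then $v$ and $v+e_2$. From $u$ to $v$ it has three corners if it uses $z$, and one corner otherwise.

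In case (ii) let
\[
\cE_j=\{F(v-e_2)<F(z-e_1)\},\qquad\xi_j=f(\w_z)+f(\w_v).
\]
On $\cE_j$ the path visits $z-e_1,z,v$ whatever the value of $F(z)$, and it does not visit $z+e_2$.

In both cases, on $\cE_j$, the difference $\Sigma-\xi_j$ and the path outside rows $j-1,j$ are determined by $\cK_j$. Put $D_j=\one_{\cE_j}(\xi_j-\E[\xi_j\mid\cK_j])$. By \eqref{gibbs}, $D_j$ is a fixed bounded function $d$ of the increments of $F$ on $v+[-2,0]\times[-2,1]$. For $i\ne j$ the variable $\one_{\cE_j}D_i$ is $\cK_j$-measurable. Hence $\E[\one_\cA D_iD_j]=0$ and $\E[\one_\cA\Sigma D_j]=\E[\one_\cA D_j^2]$. Bessel's inequality gives $\E[\one_\cA\Sigma^2]\ge\sum_j\E[\one_\cA D_j^2]$. Seen from row $j+1$, the function $d^2$ is an observable. So by \eqref{lln},
\[
\sigma^2\ge\tfrac1{10}\,\hE^\alpha d^2 .
\]

It remains to show that the right side is positive. We claim that $\hP^\alpha$ charges every set of positive Lebesgue measure of coordinatewise increasing arrays $(F(x,i)-F(0,0))$ indexed by $[-2,0]\times[-3,0]$. Under \eqref{palm}, $a_1\wedge b_1$ is exponential and independent of $a_1-b_1$ and of all other coordinates. Also $F(1,0)-F(1,-3)$ does not involve $a_1$. So the event $\{F(1,-3)>F(0,0)\}$ has positive conditional probability given $a_{-1},a_0$ and the dual weights in $[-2,0]\times[-3,-1]$. These eleven variables have a positive joint density. On that event, \eqref{dual} maps them to the array by a piecewise linear, volume preserving bijection onto the increasing arrays. The claim follows.

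Restrict to arrays with $F(0,-1)>F(-1,0)$, for which $v=(0,-1)$. We must find a set of positive measure on which $d\ne0$.

In case (i) take small perturbations of $F(x,i)=x+i$ that satisfy this inequality and those defining $\cE_j$. All of them compare sites on a common antidiagonal, and they are compatible. The interval in \eqref{gibbs} is close to $(-3,-1)$ and contains $F(v-e_2)$. Thus $\xi_j$ is not conditionally constant.

In case (ii), on $\cE_j$ the pair $s'=F(z+e_2)-F(z-e_1)$, $s=F(v)-F(z-e_1)$ ranges over all $0<s'<s$, and $\xi_j=f(x)+f(s-x)$ with $x=\w_z\in(0,s')$. If $d$ vanished a.e., then $f(x)+f(y)$ would be a.e.\ equal to a function of $x+y$. Applying $\partial_x-\partial_y$ in the sense of distributions shows that $f$ would be a.e.\ affine. Being bounded, it would be a.e.\ constant, contrary to assumption.
\end{proof}

\section{Point to point and infinite geodesics}
In this section we prove Theorems \ref{thm:pp} and \ref{thm:inf}. We call an event \emph{likely} if its probability is at least $1-C(\log n)^{-2}$.

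\subsection{Pinning the endpoints}
Let $M=(\log\log n)^2$ and $\ell_n=n^{2/3}(\log n)^{-100}$. Put
\begin{gather*}
\bar F(x)=F(x,0)-F(0,0)-\frac x\alpha,\qquad\bar B(y)=B(q_n+y,n+1)-B(q_n,n+1)+\frac y\alpha,\\
\bar G(x,y)=G_{(x,1),(q_n+y,n)}-\gamma n-\frac{y-x}\alpha,
\end{gather*}
and define
\[
\cP=\big\{\bar F(x)\vee\bar B(x)\le-M\sqrt{|x|}\text{ for }\ell_n\le|x|\le N\big\},\qquad\P^*=\P(\,\cdot\mid\cP).
\]
Since $Z(x)-Z(0)=\bar F(x)+\bar B(x)$, we have $\cP\subset\cA$. Lemma \ref{lem:cusp}, applied to four independent walks, gives $\P(\cP)\ge n^{-o(1)}$. So negligible events stay negligible under $\P^*$. The weights in rows $1,\dots,n$ are still i.i.d.\ under $\P^*$. Proposition \ref{prop:clt}, applied to $\one_\cP\Phi$, gives under the same hypotheses
\begin{equation}\label{cltstar}
\Big|\E^*\Big[\one_\cC\Phi\Big(e^{\ii\theta Y_\Lambda/\sqrt{|\Lambda|}}-e^{-\sigma^2\theta^2/2}\Big)\Big]\Big|\le Cn^{-c}.
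\end{equation}

\begin{lemma}\label{lem:pin}
Let $x_*=X_0$ and $y_*=X_n-q_n$. Under $\P^*$ it is likely that $\cC$ holds, that $|x_*|,|y_*|\le\ell_n$, and that $|\bar G(x_*,y_*)-\bar G(0,0)|\le M\sqrt{\ell_n}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:C} we may assume $\cC$. Then $(x_*,y_*)$ maximizes
\[
H(x,y)=\bar F(x)+\bar G(x,y)+\bar B(y)\qquad\text{over }|x|,|y|\le N.
\]
Indeed, $F(x,0)+G_{(x,1),(q_n+y,n)}+B(q_n+y,n+1)\le U_n(q_n+y)\le U_n(X_n)$, with equality at $(x_*,y_*)$.

A centered walk with exponential steps is likely to stay within $\frac M{10}\sqrt{|x|\vee\ell_n}$ of zero for all $|x|\le N$. This follows from the exponential maximal inequality on each of the $O(\log\log n)$ dyadic scales between $\ell_n$ and $N$. We use this fact twice.

First, $G_{(x,1),(q_n+y,n)}\le F(q_n+y,n)-F(x,0)$. Apply the fact to $F$ on rows $0$ and $n$, and use \eqref{tail}. It is likely under $\P$ that
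\begin{equation}\label{G1}
\bar G(x,y)-\bar G(0,0)\le\tfrac M2\big(\sqrt{|x|}+\sqrt{|y|}+n^{1/3}\big)\qquad\text{for }|x|,|y|\le N.
\end{equation}
Second, apply the fact to the sequences of Lemma \ref{lem:ls}(i) and of its rotation, with $s=\log\log n$. Their drift over a distance $|x|\le4n^{2/3}$ is at most $Cs\sqrt{|x|}$. So it is likely that for all $|x|,|y|\le4n^{2/3}$
\begin{equation}\label{G2}
|\bar G(x,y)-\bar G(0,y)|\le\tfrac M2\sqrt{|x|\vee\ell_n},\qquad|\bar G(x,y)-\bar G(x,0)|\le\tfrac M2\sqrt{|y|\vee\ell_n}.
\end{equation}
Both events concern only the weights in rows $1,\dots,n$, so they are likely under $\P^*$ too.

Under $\P^*$, outside a negligible event, $\bar F(x)\vee\bar B(x)\le n^{1/3}-M\sqrt{|x|}$ for all $|x|\le N$. Combined with $H(x_*,y_*)\ge H(0,0)$ and \eqref{G1}, this gives $\sqrt{|x_*|}+\sqrt{|y_*|}\le2n^{1/3}$. Thus \eqref{G2} applies. If $|x_*|>\ell_n$, then \eqref{G2} and $\cP$ give $H(x_*,y_*)<H(0,y_*)$, which is impossible. The same argument bounds $y_*$. The last claim is again \eqref{G2}.
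\end{proof}

\subsection{The ends of the geodesic}
For paths starting at $(0,1)$ we set $\pi(0)=0$ in \eqref{Y}.

\begin{lemma}\label{lem:end}
Let $t$ be a large integer and $m=\lfloor t\log^{30}t\rfloor$. Let $\Lambda\subset[t/\log^{50}t,\,t]$ be an interval with $|\Lambda|\ge t/3$. Let $\pi=\pi^\infty$, or $\pi=\pi^n$ with $m\le n\le t^3$. Then, uniformly for bounded $\theta$,
\[
\Big|\E\,e^{\ii\theta Y_\Lambda(\pi)/\sqrt{|\Lambda|}}-e^{-\sigma^2\theta^2/2}\Big|\le C(\log t)^{-2}.
\]
For $\pi=\pi^n$ the same holds with $n+1-\Lambda$ in place of $\Lambda$.
\end{lemma}
\begin{proof}
Construct $\Gamma$ and $\P^*$ with $m$ in place of $n$. Construct $\pi$ from the same weights in rows $1,\dots,m$ and from fresh i.i.d.\ weights elsewhere, so that it has its original law. Each of the following statements fails with probability at most $C(\log t)^{-2}$.

By Lemma \ref{lem:pin}, the endpoints of $\Gamma$ in rows $1$ and $m$ are within $\ell_m$ of $0$ and $q_m$. Let $t_1=\lfloor t/(2\log^{50}t)\rfloor$, and note that $\ell_m\le t_1^{2/3}\log^{-40}t$. By Lemma \ref{lem:fl}, both $\Gamma(i)$ and $\pi(i)$ are within $i^{2/3}\log^2i$ of $\lambda i$ for $i=t_1,2t,m$. By Lemma \ref{lem:meet} the two paths meet in rows $[1,t_1]$. By the same lemma, translated and used with $\ell=Ct^{2/3}\log^2t$, they meet in rows $(2t,m]$. Here the exceptional probability is at most $C(t/m)^{1/3}\log^4t$.

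So the paths agree in rows $(t_1,2t]$, and $Y_\Lambda(\pi)=Y_\Lambda(\Gamma)$. Since $\Lambda\subset\Lambda_m$ and $|\Lambda|\ge m^{9/10}$, the claim follows from \eqref{cltstar}. For $n+1-\Lambda$, translate the construction so that $(q_m,m)$ is moved to $(q_n,n)$, and use the rotated Lemmas \ref{lem:meet} and \ref{lem:fl}.
\end{proof}

\begin{corollary}\label{cor:end}
Let $T=2\lfloor n/\log^{50}n\rfloor$. Each of $Y_{[1,T]}(\pi^\infty)$, $Y_{[1,T]}(\pi^n)$ and $Y_{(n-T,n]}(\pi^n)$, divided by $\sqrt n$, tends to $0$ in probability.
\end{corollary}
\begin{proof}
Any real random variable satisfies $P(|X|>x)\le\frac x2\int_{-2/x}^{2/x}(1-Ee^{\ii\theta X})\,d\theta$. In the setting of Lemma \ref{lem:end} this gives
\[
\P\big(|Y_\Lambda(\pi)|>x\sqrt t\,\big)\le Cx^{-2}+C(\log t)^{-2},\qquad x\ge2.
\]
Let $t_i=\lfloor2^{-i}T\rfloor$. Apply the bound with $x=\log n$ to the $O(\log n)$ intervals $(t_{i+1},t_i]$ with $t_i\ge n^{1/3}$. Outside an event of probability $C/\log n$, they contribute at most $C\sqrt T\log n=o(\sqrt n)$ in total. By Lemma \ref{lem:fl}, with probability tending to $1$ the path has $O(n^{1/3})$ vertices in the remaining rows. The upper end of $\pi^n$ is treated in the same way.
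\end{proof}

By \eqref{Y}, for $\pi=\pi^n$ or $\pi=\pi^\infty$,
\begin{equation}\label{sumY}
Y_{[1,n]}(\pi)=S_n(\pi)-n\mu(\lambda)-\mu'(\lambda)(\pi(n)-\lambda n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pp}]
Let $\Lambda=(T,n-T]$ and work under $\P^*$. By Lemmas \ref{lem:pin}, \ref{lem:fl} and \ref{lem:meet} and their rotations, it is likely that $\Gamma$ and $\pi^n$ meet both in the first $T/2$ and in the last $T/2$ of the rows $1,\dots,n$. Then $Y_\Lambda(\pi^n)=Y_\Lambda(\Gamma)$.

Let $h$ be Lipschitz with $|h|\le1$, and take $\Phi=h(n^{-1/3}\bar G(x_*,y_*))$. On $\cC$ this is a function of $\cH$. By Lemma \ref{lem:pin}, $\Phi-h(n^{-1/3}(G_n-\gamma n))\to0$ in $\P^*$-probability. The pair $(Y_\Lambda(\pi^n),G_n)$ has the same law under $\P^*$ as under $\P$. Therefore \eqref{cltstar} gives
\[
\E\Big[h\big(n^{-1/3}(G_n-\gamma n)\big)\,e^{\ii\theta Y_\Lambda(\pi^n)/\sqrt{|\Lambda|}}\Big]\longrightarrow e^{-\sigma^2\theta^2/2}\,E\,h(\chi).
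\]
Since $|\Lambda|/n\to1$ and $\pi^n(n)-\lambda n=O(1)$, Corollary \ref{cor:end} and \eqref{sumY} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Apply Lemma \ref{lem:end} to $\pi^\infty$ with $t=n$ and $\Lambda=(T,n]$. Then use Corollary \ref{cor:end} and \eqref{sumY}.
\end{proof}

\appendix
\section{Queues}\label{app:q}
Consider a stationary M/M/1 queue with customers indexed by $\Z$, service times $s_x\sim\mathrm{Exp}(\alpha+\delta)$ and inter-arrival times $t_x\sim\mathrm{Exp}(\alpha-\delta)$. We use the following facts, all found in \cite[Appendix A]{BBS}; the last goes back to \cite{FS}.

The waiting times satisfy $w_x=(w_{x-1}+s_{x-1}-t_x)^+$. Their law has an atom of mass $2\delta/(\alpha+\delta)$ at $0$, and a density at most $2\delta$ on $(0,\infty)$. The inter-departure times
\[
d_x=s_x+(w_{x-1}+s_{x-1}-t_x)^-
\]
are i.i.d.\ $\mathrm{Exp}(\alpha-\delta)$, and $(d_x)_{x\le m}$ is a function of $(s_x,t_x)_{x\le m}$. Let $h^+$ and $h^-$ be functions on $\Z$ with increments $s_x$ and $d_x$, taken independent of $\w$, and put
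\begin{equation}\label{evol}
H^\pm(x)=\sup_{y\le x}\big[h^\pm(y)+G_{(y,1),(x,k)}\big].
\end{equation}
Then the pair of increment sequences of $(H^+,H^-)$ has the same law as $(s,d)$.

\begin{proof}[Proof of Lemma \ref{lem:ls}]
Let $I^\pm_x=H^\pm(x)-H^\pm(x-1)$. The marginal laws and (ii) follow from the facts above.

For (iii) we may assume $\delta\sqrt\ell\le1$. We have $d_x=s_x$ for $1\le x\le\ell$ unless
\[
w_0<J:=\max_{0\le j\le\ell}\sum_{x=1}^j(t_x-s_{x-1}).
\]
The variable $J$ is independent of $w_0$, and $EJ\le C(\sqrt\ell+\delta\ell)$. So $P(w_0<J)\le C\delta(1+EJ)\le C\delta\sqrt\ell$.

For (i), the maximizer $y^\pm(x)$ in \eqref{evol} is nondecreasing in $x$. It has the law of the column at which the $F^{\alpha\pm\delta}$-geodesic from $(x,k)$ reaches row $0$. Apply \eqref{exit} at the extreme values of $x$. If $C_0$ is large, then outside an event of probability $Ce^{-cs^3}$ we have $y^+(x)\le u\le y^-(x-1)$ for all $u$ and $x$ in the given ranges. The geodesic from $(y^+(x),1)$ to $(x,k)$ then meets the geodesic from $(u,1)$ to $(x-1,k)$. Exchanging their tails gives
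\[
H^+(x)+G_{(u,1),(x-1,k)}\le H^+(x-1)+G_{(u,1),(x,k)}.
\]
This is the first inequality in (i). The second follows in the same way from $y^-(x-1)\ge u$.
\end{proof}

\section{Random walks}
The first lemma is an instance of the reflection principle. For related determinantal formulas see \cite{DF}.

\begin{lemma}\label{lem:vol}
Let $\nu\ge2$, $y\ge0$, $z>0$ and $s>|z-y|$. Consider the positive vectors $(a_i,b_i)_{i\le\nu}$ of total sum $s$ for which $y+\sum_{i\le j}(b_i-a_i)$ is positive for $1\le j\le\nu$ and equals $z$ for $j=\nu$. Up to a factor depending only on $\nu$, their $(2\nu-2)$-dimensional volume is
\[
\big(s^2-(z-y)^2\big)^{\nu-1}-\big(1-\tfrac1\nu\big)(s+y+z)^{\nu-2}\big((s-y-z)^+\big)^\nu .
\]
\end{lemma}
\begin{proof}
Let $A_j=\sum_{i\le j}a_i$ and $B_j=y+\sum_{i\le j}b_i$. Then $A:=A_\nu=(s+y-z)/2$ and $B:=B_\nu=(s+y+z)/2$ are fixed. We must measure the pairs consisting of $\nu-1$ points in $(0,A)$ and $\nu-1$ points in $(y,B)$ with $A_j<B_j$ for all $j$. Without this constraint the volume is $A^{\nu-1}(B-y)^{\nu-1}/((\nu-1)!)^2$.

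If the constraint fails, there is a first location at which the counting function of the second set exceeds that of the first, and it is smaller than $A$. Exchange the points beyond this location. The result is a set of $\nu-2$ points in $(0,B)$ and a set of $\nu$ points in $(y,A)$. Every such pair has a first location of the same kind, again smaller than $A$. So the exchange is a volume preserving bijection. The volume to be subtracted is thus $B^{\nu-2}((A-y)^+)^\nu/((\nu-2)!\,\nu!)$. Multiply by $4^{\nu-1}((\nu-1)!)^2$.
\end{proof}

The next two proofs use the strong approximation of \cite{KMT}. A centered walk with exponential steps can be coupled with a Brownian motion of the same variance so that, over $L$ steps, their distance exceeds $C\log L+x$ with probability at most $Ce^{-cx}$.

\begin{lemma}\label{lem:three}
Let $S^1,S^2,S^3$ be independent walks from $0$ whose steps are exponential with rates within $C/\sqrt L$ of $\alpha$. For $\eta>0$, $h\ge1$ and large $L$,
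\[
P\big(S^2_j-S^1_j>-h\text{ and }S^3_j-S^2_j>-h\text{ for all }j\le L\big)\le C_\eta L^\eta\big(h/\sqrt L\big)^3 .
\]
\end{lemma}
\begin{proof}
Three independent Brownian motions started $h$ apart stay ordered up to time $L$ with probability at most $C(h/\sqrt L)^3$. This is the tail of the exit time of planar Brownian motion from a wedge of angle $\pi/3$ \cite{Spi}. If all rates equal $\alpha$, strong approximation therefore gives the bound $C((h+\log L)/\sqrt L)^3$. The likelihood ratio of the given rates with respect to equal rates is bounded in every $L^p$, uniformly for large $L$. Apply H\"older's inequality with $p$ large.
\end{proof}

\begin{lemma}\label{lem:cusp}
Let $S$ be a centered walk whose steps are $\pm(\mathrm{Exp}(\alpha)-1/\alpha)$, with a fixed sign. With $N$, $M$ and $\ell=\ell_n$ as above, for large $n$
\[
P\big(S_x\le-M\sqrt x\text{ for }\ell\le x\le N\big)\ge\exp\big(-C(\log\log n)^5\big).
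\]
\end{lemma}
\begin{proof}
Let $b$ be a standard Brownian motion. The event $\{\max_{[0,N]}b\le\sqrt\ell\}$ has probability at least $c\sqrt{\ell/N}$. Let $\phi(x)=(M+2)\min(x/\sqrt\ell,\sqrt x)$, so that $\int_0^N(\phi')^2\le CM^2\log(N/\ell)$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\[
P\Big(\max_{[0,N]}(b+\phi)\le\sqrt\ell\Big)\ge c\,\frac\ell N\,e^{-CM^2\log(N/\ell)}\ge\exp\big(-C(\log\log n)^5\big).
\]
On this event $b(x)\le-(M+1)\sqrt x$ on $[\ell,N]$. Outside a negligible event, $S$ is within $\log^2n$ of $b/\alpha$ on $[0,N]$. Since $\alpha<1$ and $\log^2n\le\sqrt\ell$, the claim follows.
\end{proof}

\end{document}
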